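\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\word}[1]{\textup{\texttt{#1}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Chow Forms and Rigidity in Orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of rigid sub-indices and rigid Schubert classes in orthogonal Grassmannians, correcting the statement given by Liu. To every representative of a Schubert class we attach Chow forms, and we show that rigidity can be tested on the subdiagrams of the Dynkin diagram that correspond to quadrics.
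\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper, we determine which of the rank conditions defining a Schubert variety in an orthogonal Grassmannian are inherited by every subvariety with the same class. This is the subject of the main theorem of Liu \cite[Theorem 1.6]{Liu}. That theorem is false as printed (Example \ref{counter}), so what we prove is a corrected classification, in the same generality. We start with the notation.

Let $q$ be a nondegenerate symmetric form on $V=\CC^n$, and put $m=\lfloor n/2\rfloor$. We write $OG(k,n)$ for the variety of isotropic $k$-planes in $V$, or for one of its two components if $n=2k$. For $n\le4$ it is a point, $\PP^1$ or $\PP^1\times\PP^1$, and Schubert classes are represented only by Schubert varieties. So we assume $n\geq5$.

\begin{definition}
A \emph{Schubert index} $(a;b)$ consists of integers $1\le a_1<\dots<a_s\le m$ and $0\le b_1<\dots<b_{k-s}\le m-1$, called \emph{sub-indices}, with $a_i\ne b_j+1$ for all $i,j$. For an isotropic flag $F_\bullet$, the Schubert variety $\Sigma_{a;b}$ is the closure of the set of $\Lambda\in OG(k,n)$ with
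$$\dim(\Lambda\cap F_{a_i})=i,\qquad \dim(\Lambda\cap F_{b_j}^\perp)=k-j+1\qquad\text{for all }i,j.$$
Its class is denoted by $\sigma_{a;b}$. The class is \emph{rigid} if each subvariety representing it is a Schubert variety.
\end{definition}

When $n$ is even and $b_{k-s}=m-1$, the symbol $F_{m-1}^\perp$ stands for the maximal isotropic subspace through $F_{m-1}$ other than $F_m$. A reflection turns this sub-index into $a_{s+1}=m$, so we assume throughout that it does not occur.

\begin{definition}\label{defrigid}
The \emph{essential} sub-indices are the $a_i$ with $a_i+1\notin a$ and the $b_j$ with $b_j-1\notin b$, except for $a_s$ when $n$ is even and $a_s=b_{k-s}+2=m$.\footnote{In \cite{Liu} this exception is made only for $n=2k$, and $a_s$ also counts as essential when $a_s=b_{k-s}=n/2-1$. In these additional cases $F_{a_s}$ is not unique even for the Schubert variety, so $a_s$ is trivially non-rigid in the sense of \cite[Definition 2.8]{Liu}. The bound $k-j+1$ is that of \cite[Problem 1.2]{Liu}; it is misprinted as $j$ in the definitions there.} An essential $a_i$, respectively $b_j$, is \emph{rigid} if every representative $X$ of $\sigma_{a;b}$ admits an isotropic subspace $F$ of dimension $a_i$, respectively $b_j$, such that for all $\Lambda\in X$
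$$\dim(\Lambda\cap F)\ge i,\qquad\text{respectively}\qquad\dim(\Lambda\cap F^\perp)\ge k-j+1.$$
\end{definition}

We will see that $F$ is unique when it exists. The sub-index $b_1=0$ is always rigid. To describe the others, we encode $(a;b)$ by a word $w=w_1\cdots w_m$ in the ordered letters $\word{-}<\word{0}<\word{+}$. It has \word{+} in the positions $a_i$, \word{-} in the positions $b_j+1$, and \word{0} elsewhere. An integer $1\le d<m$ is an essential sub-index exactly when $w_d>w_{d+1}$. A \emph{factor} of a word is a string of consecutive letters.

\begin{theorem}\label{main}
Let $d\ge1$ be an essential sub-index, $a_i$ or $b_j$, of a Schubert class in $OG(k,n)$ with word $w$. Then $d$ fails to be rigid exactly in the following cases:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $2\le d\le m-2$ and $w_{d-1}\le w_{d+1}<w_d\le w_{d+2}$;
\item $w_{d+1}=\word{-}$, no factor \word{+-} of $w_d\cdots w_m$ has a \word{0} anywhere to its right, and either $n$ is odd or $w_m=\word{0}$;
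\item $d=a_s$ and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n$ is odd, $d=m$, and $w$ ends in \word{--+} or \word{-0+};
\item $n$ is even, $d=m$, and $w$ ends in \word{--++}, \word{--0+} or \word{-00+};
\item $n$ is even, $d=m-1$, and $w$ ends in \word{-+0}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Here is the comparison with \cite[Theorem 1.6]{Liu}. If $w$ has $z$ zeros to the right of position $b_j$, then the quantity
$$\#\{\mu\mid a_\mu\le b_j\}-\Big(k-j+b_j-\frac{n-3}{2}\Big)$$
used there equals $z$ for odd $n$ and $z-\frac12$ for even $n$. So Liu's criterion for an $a_i$ that occurs in $b$ is (2), and the criterion for $b_j$ is (2) without its last clause. For an $a_i$ that does not occur in $b$, the criterion is $a_i-a_{i-1}\ge2$ and $a_{i+1}-a_i=2+\#\{j\mid a_i<b_j<a_{i+1}\}$. This is (1) when no $b_j$ lies between $a_i$ and $a_{i+1}$; otherwise $a_i$ is in fact rigid. Case (1) for $d\in b$ and case (3) are absent from \cite{Liu}.
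\end{remark}

\begin{example}\label{counter}
The printed statement fails in both directions, as one can check by hand. Let $n\ge10$, let $F_4$ be isotropic, and let $H$ be a hyperplane section of $G(2,F_4)$. Put
$$X_H=\{\Lambda\in OG(4,n)\mid \Lambda\supset U\text{ for some }U\in H\}.$$
A general member of $X_H$ determines $U$, so $[X_H]$ does not depend on $H$. For singular $H$ we get $\Sigma_{2,4;0,2}$. An isotropic $2$-plane $F$ meeting every member of $X_H$ meets every $U\in H$, because $\Lambda\cap F=U\cap F$ for general $\Lambda\supset U$. For smooth $H$ there is no such $F$. Hence $a_1=2$ is not rigid, although \cite[Theorem 1.6]{Liu} says it is.

In the other direction, $\sigma_{3;1}$ is the pull-back of the class of a line under one of the two projections $OG(2,6)\to\PP^3$. Its representatives are preimages of lines, hence Schubert varieties. So $b_1=1$ is rigid, although the same theorem says it is not.
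\end{example}

As an application, we obtain the corrected form of \cite[Theorem 1.7]{Liu}.

\begin{theorem}\label{classes}
A Schubert class in $OG(k,n)$ is rigid if and only if its essential sub-indices are all rigid and its word has no factor $\word{0}\,\word{-}^{i}\,\word{0}^{j}\,\word{+}^{l}\,\word{0}$ with $i,l\ge1$ and $j\ge0$.
\end{theorem}

The idea of the proof is the following. Given a representative $X$ and an essential sub-index $d$, the translates of a suitable Schubert variety that meet $X$ form a divisor. Its equation is a vector $\xi_d(X)$ in $\ext^dV$ or in a spin representation, and this vector is the only candidate for the subspace $F$. So we need only decide whether $\xi_d(X)$ comes from an isotropic subspace. This can be tested on at most three subdiagrams of the Dynkin diagram, on each of which the question is whether one vector lies on one quadric. The kinds of subdiagram that occur account for the cases (1), (2) and (3).

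Rigid classes in ordinary Grassmannians were classified by Coskun \cite{Co1}, who also began the study of the orthogonal case \cite{Co3}. Related results are in \cite{RT,HM,DL}, and Liu, Sheshmani and Yau \cite{LSY} extend the method of \cite{Liu} to partial flag varieties. The argument of \cite{Liu} first treats ordinary Grassmannians and then runs several nested inductions. It relies on Coskun's algorithm for restriction varieties \cite{Co2}, on a multi-rigidity theorem of Robles and The \cite{RT}, and on the classification of varieties of minimal degree. We use none of these. Our tools are the Bruhat decomposition, Kleiman's transversality theorem \cite{Kl}, the Borel--Weil theorem and elementary facts about spinors.

Several ingredients have precedents. The vectors $\xi_d(X)$ are variants of the classical Chow form; compare \cite{OT,PS}. Lemma \ref{sweep} is the geometric form of the divided difference operators of \cite{BGG}, and Brion \cite{Br1} used this operation to study multiplicity-free subvarieties. Statements like Lemma \ref{pure} are known for Grassmannians \cite{KPRS} and for maximal isotropic subspaces \cite{ST,CDEST}, and the normal space used in its proof appears in \cite{Ja}. The deformations behind (1) and (2), which smooth a hyperplane section or lower the corank of a quadric, go back to \cite{Co1,Co3,Liu}. The passage to a Schubert variety of $OG(k,n-1)$ in Proposition \ref{vector} is taken from \cite{Liu}. A compatibility condition like the one in Theorem \ref{classes} occurs for partial flag varieties in \cite{LSY}.

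\subsection*{Organization of the paper}
In \S\ref{prelim}, we fix notation. In \S\ref{flag}, we construct the Chow forms and relate them to rank conditions and to Levi subgroups. In \S\ref{local}, we reduce the problem to subdiagrams. In \S\ref{og}, we treat these subdiagrams and prove Theorems \ref{main} and \ref{classes}.

\section{Preliminaries}\label{prelim}
In this section, we collect standard facts on Schubert varieties; see for instance \cite{Br2}.

\subsection{Flag varieties}
Let $G$ be $\mathrm{Spin}(V)$ or one of its standard Levi subgroups, with opposite Borel subgroups $B,B^-$ and Weyl group $W$. We identify a subvariety of $G/B^-$ with its preimage in $G$. For $u\in W$ put
$$S_u=\overline{BuB^-},\qquad \Omega_u=\overline{B^-uB^-}.$$
Then $S_u$ has codimension $\ell(u)$, we have $\Omega_{yz}=\Omega_y\Omega_z$ when $\ell(yz)=\ell(y)+\ell(z)$, and
\begin{equation}\label{meet}
S_u\cap\Omega_y\ne\emptyset\iff u\le y\iff y\in S_u .
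\end{equation}
The classes $[S_u]$ form a basis of the Chow group, in which effective cycles have nonnegative coordinates. So an effective cycle of class $[S_u]$ is an irreducible variety with multiplicity one. We call it a \emph{representative} of $u$.

Let $N(u)$ be the set of positive roots $\beta$ with $u^{-1}\beta<0$. The simple roots in $N(u)$ are the \emph{descents} of $u$. We call $u'$ a \emph{prefix} of $u$ if a reduced word for $u$ begins with one for $u'$. This is equivalent to $N(u')\subset N(u)$.

For a simple root $\alpha$, let $V_\alpha$ be the fundamental representation and $v_\alpha$ its highest weight vector. A vector is \emph{pure} if it is a multiple of some $gv_\alpha$. Two pure vectors in $V_\alpha$ and $V_\beta$ are \emph{incident} if they are multiples of $gv_\alpha$ and $gv_\beta$ for the same $g\in G$. Both conditions are closed. For $\xi\in V_\alpha$, let $f_\xi(g)$ be the coefficient of $v_\alpha$ in $g^{-1}\xi$. By the Borel--Weil theorem, $\xi\mapsto\{f_\xi=0\}$ is a bijection from $\PP(V_\alpha)$ to the set of representatives of $s_\alpha$. It sends $v_\alpha$ to $S_{s_\alpha}$.

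For a set $J$ of simple roots, let $L=L_J$ be the Levi subgroup, and let $R\subset B$ and $R^-\subset B^-$ be the unipotent radicals of the two corresponding parabolic subgroups. Let $u_J\in W_J$ be the prefix of $u$ such that $N(u_J)$ consists of the roots of $L$ in $N(u)$. For $\alpha\in J$, the span $V_\alpha^J$ of $Lv_\alpha$ is the fundamental representation of $L$. Let $p_J:V_\alpha\to V^J_\alpha$ be the $L$-equivariant projection. For $g=r^-lr$ in the dense set $R^-LR$ we have $p_J(gv_\alpha)=lv_\alpha$. Therefore
\begin{equation}\label{proj}
p_J\text{ preserves purity and incidence.}
\end{equation}

\subsection{Orthogonal Grassmannians}
Put $\bar\imath=n+1-i$, choose a basis of $V$ with $q(e_i,e_j)=\delta_{\bar\imath j}$, and let $E_c=\langle e_1,\dots,e_c\rangle$ be the flag fixed by $B$. The simple roots are $\alpha_i=\eps_i-\eps_{i+1}$ for $i<m$, together with $\alpha_m=\eps_m$ for odd $n$ and $\alpha_m=\eps_{m-1}+\eps_m$ for even $n$. We abbreviate the subscript $\alpha_d$ to $d$. If $n-2d\ge3$, then $V_d=\ext^dV$, and the pure lines are the $\ext^dF$ with $F$ isotropic of dimension $d$. The remaining $V_d$ are spin or half-spin representations.

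We regard a word as the weight $\sum w_i\eps_i$. Let $\Lambda_w$ be spanned by the $e_i$ with $w_i=\word{+}$ and the $e_{\bar\imath}$ with $w_i=\word{-}$. The Schubert variety with word $w$ is $\Sigma_w=\overline{B\Lambda_w}$. Its preimage under $G/B^-\to OG(k,n)$ is $S_u$, where
$$N(u)=\{\beta>0\mid (w,\beta)>0\}.$$
We apply the terms descent and prefix to $w$ by way of $u$. If $n$ is odd or $w_m=\word{0}$, the description of the Bruhat order in \cite[\S4]{BKT1} and \cite[Proposition A.2]{BKT2} says that, as a set,
\begin{equation}\label{bruhat}
\Sigma_w=\{\Lambda\in OG(k,n)\mid \dim(\Lambda\cap E_c)\ge\dim(\Lambda_w\cap E_c)\text{ for all }c\}.
\end{equation}

\section{Rigidity problems in flag varieties}\label{flag}
In this section, we define Chow forms and establish their formal properties. Throughout, $X$ denotes a representative of $u\in W$.

\begin{lemma}\label{sweep}
For $y\in W$, the variety $X\Omega_y$ has the same class as $S_u\Omega_y$. We have $S_u\Omega_y=S_{uz}$ for some $z\le y$ with $\ell(uz)=\ell(u)-\ell(z)$, and $z=y$ if $\ell(uy)=\ell(u)-\ell(y)$.
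\end{lemma}
\begin{proof}
It suffices to treat a simple reflection $y$. Then $X\Omega_y=\pi^{-1}\pi(X)$ for the $\PP^1$-bundle $\pi:G/B^-\to G/\Omega_y$. If $uy>u$, then $\pi_*[X]=\pi_*[S_u]=0$, so $X\Omega_y=X$ and $S_u\Omega_y=S_u$. If $uy<u$, then $\pi^*\pi_*[X]=[S_{uy}]$ is an integer multiple of $[X\Omega_y]$, and so is equal to it.
\end{proof}

The case $uy>u$ shows that if $S_u$ is pulled back from a partial flag variety, then so is $X$. In particular, the representatives of a Schubert class in $OG(k,n)$ correspond bijectively to those of its element $u$.

\begin{definition}
Let $\alpha$ be a descent of $u$. By Lemma \ref{sweep},
$$D_\alpha(X):=X\Omega_{u^{-1}s_\alpha}=\{g\in G\mid X\cap g\Omega_{s_\alpha u}\ne\emptyset\}$$
represents $s_\alpha$. The \emph{Chow form} $\xi_\alpha(X)\in V_\alpha$ is the vector $\xi$, taken up to a scalar, with $D_\alpha(X)=\{f_\xi=0\}$. The descent $\alpha$ is \emph{rigid} for $u$ if $\xi_\alpha(X)$ is pure for every $X$. Two descents $\alpha,\beta$ are \emph{linked} if $\xi_\alpha(X)$ and $\xi_\beta(X)$ are incident whenever both are pure.
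\end{definition}

Clearly $\xi_\alpha(gX)=g\xi_\alpha(X)$ and $\xi_\alpha(S_u)=v_\alpha$.

\begin{lemma}\label{prefix}
If $u'$ is a prefix of $u$, then $X\Omega_{u^{-1}u'}$ represents $u'$, and it has the same Chow form as $X$ at each descent of $u'$. Hence descents that are rigid or linked for $u'$ are so for $u$.
\end{lemma}
\begin{proof}
Use Lemma \ref{sweep} and $\Omega_{u^{-1}u'}\Omega_{u'^{-1}s_\alpha}=\Omega_{u^{-1}s_\alpha}$.
\end{proof}

\begin{lemma}\label{contain}
If $\alpha$ is a descent of $u$ and $S_u\Omega_y\subset S_{s_\alpha}$, then $X\Omega_y\subset D_\alpha(X)$.
\end{lemma}
\begin{proof}
Take $z$ as in Lemma \ref{sweep}. The varieties $X\Omega_z\subset X\Omega_y$ have the same class, so they are equal. By hypothesis $s_\alpha\le uz$. Hence $u^{-1}s_\alpha$ lies in $S_{u^{-1}}\Omega_{uz}$, which is $S_z$ by Lemma \ref{sweep}. Thus $z\le u^{-1}s_\alpha$ and $X\Omega_z\subset D_\alpha(X)$.
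\end{proof}

The next proposition says that the Chow forms detect rank conditions.

\begin{proposition}\label{rank}
Let $\Delta$ be a set of descents of $u$, and let $P$ be the common stabilizer of the lines $\CC v_\alpha$, $\alpha\in\Delta$. Let $C\subset G/B^-$ be a closed $P$-stable set containing $u$ but no $s_\alpha u$ with $\alpha\in\Delta$. Then $X\subset C$ if and only if $\xi_\alpha(X)=v_\alpha$ for all $\alpha\in\Delta$.
\end{proposition}
\begin{proof}
Suppose $X\subset C$. By \eqref{meet}, $C$ misses $\Omega_{s_\alpha u}$. So $C\Omega_{u^{-1}s_\alpha}$ does not contain $1$, and therefore misses $BB^-$. The divisor $D_\alpha(X)$ is then a component of $G\setminus BB^-$, and its class shows that it is $S_{s_\alpha}$.

Conversely, suppose $D_\alpha(X)=S_{s_\alpha}$ for $\alpha\in\Delta$. Let $x\in X$, and write $x\in pyB^-$ with $p\in P$ and $y$ the longest element of $W_Py$. Then $p\in X\Omega_{y^{-1}}$, while $p\notin S_{s_\alpha}$ for $\alpha\in\Delta$. By Lemma \ref{contain}, the variety $S_{u'}=S_u\Omega_{y^{-1}}$ lies in none of these $S_{s_\alpha}$. Hence $u'\in W_P$. By the choice of $y$, this variety is stable under right multiplication by the opposite parabolic subgroup $P^-$, so it contains $1$. Thus $S_u$ meets $\Omega_y$. By \eqref{meet} we get $y\in S_u\subset C$, and so $x\in C$.
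\end{proof}

\begin{proposition}\label{levi}
Let $J$ be a set of simple roots, and let $\alpha$ range over the descents of $u$ in $J$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $X$ and general $g\in G$, there is a representative $Y\subset L$ of $u_J$ with $\xi_\alpha(Y)=p_J(g\xi_\alpha(X))$.
\item For every representative $Y\subset L$ of $u_J$, there is a representative $X$ of $u$ with $\xi_\alpha(X)=\xi_\alpha(Y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M=L/(L\cap B^-)\subset G/B^-$ be the flag variety of $L$.

(a) By Lemma \ref{prefix} we may assume $u=u_J$. Then $S_u$ meets $M$ generically transversally, in the Schubert variety of $u$ for $L$. By Kleiman's theorem, $Y=gX\cap M$ represents $u$ for $L$. Put $\xi=g\xi_\alpha(X)$; then $p_J\xi\ne0$ because $g$ is general. The function $f_\xi$ vanishes on $gD_\alpha(X)\supset D_\alpha(Y)$, and its restriction to $L$ is $f_{p_J\xi}$.

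(b) Write $u=u_Jy$, so that $y$ is the shortest element of $W_Ju$. Then $L\cap yB^-y^{-1}=L\cap B^-$, and $rly\mapsto l$ defines an $RL$-equivariant map $\pi$ from the orbit $RLyB^-/B^-$ onto $M$. Put $X=\overline{\pi^{-1}(Y)}$. By homogeneity, the closure of the graph of $\pi$ is a fiber bundle over $M$. Thus $X$ arises from $Y$ by flat pull-back and proper push-forward, and $[X]$ depends only on $[Y]$. The preimage of the Schubert cell of $u_J$ is $BuB^-$, so $X$ represents $u$. Finally,
$$D_\alpha(X)=X\Omega_{y^{-1}}\Omega_{u_J^{-1}s_\alpha}\supset R\,D_\alpha(Y)B^-.$$
As $R$ fixes $V_\alpha^J$ pointwise, the last set is the zero locus of $f_{\xi_\alpha(Y)}$ in the open set $RLB^-$. Hence $\xi_\alpha(X)=\xi_\alpha(Y)$.
\end{proof}

\section{Pure vectors}\label{local}
In this section, we show that purity and incidence can be checked on subdiagrams. We take $G=\mathrm{Spin}(V)$, with Lie algebra $\mathfrak g$, and write $\mathfrak n$ for the span of the positive root vectors.

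\begin{definition}
If $n-2d\ge3$, the \emph{windows} of $\alpha_d$ are the \emph{tail} $\{\alpha_d,\dots,\alpha_m\}$ and the subdiagrams of type $A_3$ with middle node $\alpha_d$. Otherwise the only window of $\alpha_d$ is the subdiagram of type $B_3$ or $D_4$; there is none if $n\le6$.
\end{definition}

For a window $J$ of $\alpha$, the pure vectors of $V_\alpha^J$ are the zeros of a nondegenerate quadratic form $q_J$. For the tail, $V_d^J\cong E_{d-1}^\perp/E_{d-1}$ and $q_J$ is induced by $q$. For $A_3$ it is the Pl\"ucker quadric on $\ext^2\CC^4$. For $B_3$ and $D_4$ it is the invariant form on the $8$-dimensional space of spinors.

\begin{lemma}\label{pure}
A vector $\xi\in V_d$ is pure if $p_J(g\xi)$ is pure for all $g\in G$ and all windows $J$ of $\alpha_d$.
\end{lemma}
\begin{proof}
The vectors satisfying the hypothesis form a closed $G$-stable cone $Z$, which we take to be reduced. Each component of $Z$ contains all pure vectors. So it suffices to show that the tangent space $T$ of $Z$ at $v_d$ equals $\mathfrak gv_d$. If it does not, the $B$-module $T$ contains a weight vector $\eta\notin\mathfrak gv_d$ with $\mathfrak n\eta\subset\mathfrak gv_d$. Differentiating $q_J\circ p_J$ at $v_d$, we see that the lowest weight vector of $V_d^J$ has coefficient zero in $\eta$, for each window $J$. We show that this is impossible.

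First let $V_d$ be a spin or half-spin representation; by symmetry we take $d=m$. Its weights are $\omega_m-\sum_{i\in I}\eps_i$, with $|I|$ even if $n$ is even, and each has multiplicity one. Those of $\mathfrak gv_d$ have $|I|\le2$. Positive root vectors replace an element of $I$ by a larger one, delete two elements, or (for odd $n$) delete one. So the set $I$ of $\eta$ consists of the last three indices if $n$ is odd and of the last four if $n$ is even. Thus $\eta$ is the lowest weight vector of the window, a contradiction.

Now let $V_d=\ext^dV$, and put $\Theta=\ext^{d-1}E_d\wedge V$. The quotient $\Theta/\mathfrak gv_d\cong \ext^dE_d\otimes S^2E_d^*$ is an irreducible $GL(E_d)$-module. So if $\eta\in\Theta$, then $\eta$ is a multiple of $e_1\wedge\dots\wedge e_{d-1}\wedge e_{\bar d}$, the lowest weight vector of the tail. Hence $\eta\notin\Theta$.

Let $U=\langle e_{d+1},\dots,e_{n-d}\rangle$. Expand $\eta$ in monomials in the $e_i$ and $e_{\bar\imath}$, $i\le d$, and an orthonormal basis of $U$. For $i\le d$ and $x$ in this orthonormal basis, $\mathfrak n$ contains the operator with $x\mapsto e_i$ and $e_{\bar\imath}\mapsto-x$ that kills the other basis vectors. It sends the monomials that it does not kill to distinct monomials, up to sign. So it sends each monomial of $\eta$ into $\Theta$. Let $\mu\notin\Theta$ be a monomial of $\eta$. If $\mu$ has a factor $x$, then replacing $x$ by a missing $e_i$ shows that $\mu$ has exactly $d-2$ factors in $E_d$. Since $\dim U\ge3$, it follows that in any case some $x$ is missing from $\mu$. Then $\mu$ has no factor $e_{\bar\imath}$, since we could replace it by that $x$. Thus $\mu\in\ext^{d-2}E_d\otimes\ext^2U$.

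Modulo $\Theta$, therefore, $\eta$ is a highest weight vector of this $GL(E_d)\times SO(U)$-module. It is a multiple of
$$e_1\wedge\dots\wedge e_{d-2}\wedge e_{d+1}\wedge e_{d+2},$$
where $e_{d+2}$ may be replaced by $e_{d+3}$ if $\dim U=4$. For $\dim U\ge4$, this is the lowest weight vector of a window of type $A_3$, a contradiction.

If $\dim U=3$, so that $d+2=m+1$, there is no such window. However, the corresponding Pl\"ucker relation still holds on $Z$, and it gives the same contradiction. The relation says that, for $\xi\in Z$, the skew form
$$\phi(x,x')=q(\xi,\ e_{\bar1}\wedge\dots\wedge e_{\overline{d-2}}\wedge x\wedge x')$$
is degenerate on $\langle e_{m+1},\dots,e_{m+4}\rangle$. To see this, choose $x\ne0$ in the kernel of its restriction to $\langle e_{m+2},e_{m+3},e_{m+4}\rangle$, and define $v\in V$ by $q(v,\cdot)=\phi(x,\cdot)$. Then $v$ is the contraction of $\xi$ with an isotropic $(d-1)$-plane, so it is isotropic by the hypothesis for the tail. It is also orthogonal to the maximal isotropic subspace $\langle e_{m+2},\dots,e_n\rangle$, and hence lies in it. So $\phi(x,e_{m+1})=0$, as required.
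\end{proof}

\begin{lemma}\label{incident}
Let $J$ be the path from $\alpha$ to $\beta\ne\alpha$ in the Dynkin diagram. Pure vectors $\xi\in V_\alpha$ and $\xi'\in V_\beta$ are incident if $p_J(g\xi)$ and $p_J(g\xi')$ are incident for all $g\in G$.
\end{lemma}
\begin{proof}
The pairs satisfying the hypothesis form a closed $G$-stable set. If it contains a non-incident pair, it contains some $(v_\alpha,yv_\beta)$, where $y\ne1$ is shortest in its double coset under the stabilizers of the two highest weights. Every reduced word for $y$ then begins with $s_\alpha$ and ends with $s_\beta$. Hence each letter but the last has a non-commuting letter somewhere to its right. Following such letters gives a walk from $\alpha$ to $\beta$, so $y\ge z$, where $z=s_\alpha\cdots s_\beta$ is the product along $J$. Our closed set therefore contains $(v_\alpha,zv_\beta)$. But this pair is fixed by $p_J$, and it is not incident since $z\ne1$ is shortest in its double coset.
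\end{proof}

\begin{corollary}\label{reduce}
A descent is rigid for $u$ if and only if it is rigid for $u_J$ in $L_J$ for each of its windows $J$. Two descents are linked for $u$ if and only if they are linked for $u_J$ in $L_J$, where $J$ is the path joining them.
\end{corollary}
\begin{proof}
Keep \eqref{proj} in mind. Necessity follows from Proposition \ref{levi}(b). Sufficiency follows from Proposition \ref{levi}(a) and Lemmas \ref{pure} and \ref{incident}.
\end{proof}

\section{Rigidity problems in orthogonal Grassmannians}\label{og}
In this section, we examine each kind of window and deduce the two theorems. From now on, $X\subset OG(k,n)$ represents the class with word $w$.

\begin{lemma}\label{dictionary}
Let $d\ge1$ be an essential sub-index. The subspace $F$ of Definition \ref{defrigid} exists for $X$ if and only if $\xi_d(X)$ is pure, except that for even $n$ and $d=m-1$ the condition is that $\xi_{m-1}(X)$ and $\xi_m(X)$ be pure and incident. It is then unique.
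\end{lemma}
\begin{proof}
Let $\Delta=\{\alpha_d\}$, or $\{\alpha_{m-1},\alpha_m\}$ in the exceptional case. These are descents, and the group $P$ of Proposition \ref{rank} is the stabilizer of $E_d$. The set $C$ defined by the rank condition with $F=E_d$ contains $\Lambda_w$ but no $\Lambda_{s_\alpha w}$ with $\alpha\in\Delta$. So $F=gE_d$ works if and only if $\xi_\alpha(X)=gv_\alpha$ for all $\alpha\in\Delta$.

This covers all isotropic $F$, except those in the other family when $n=2d$. Such an $F$ cannot work. Indeed, $X$ would lie in a translate of the $B$-stable set $\{\Lambda\mid\dim(\Lambda\cap(E_{m-1}+\CC e_{m+1}))\ge s\}$. Its class would then be a combination of classes of Schubert varieties in that set, which does not contain $\Lambda_w$.
\end{proof}

\begin{lemma}\label{linear}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $d=b_j\ge1$ be essential. If a $d$-plane $F$, isotropic or not, satisfies $\dim(\Lambda\cap F^\perp)\ge k-j+1$ for all $\Lambda\in X$, then $\xi_d(X)$ spans $\ext^dF$.
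\item Let $w_1>w_2$ and $v=\xi_1(X)$. Then every $\Lambda\in X$ lies in $v^\perp$. If $w_1=\word{+}$ and $n\ne2k+1$, then $v$ is isotropic.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $B^-$-stable subspace $K=\langle e_{\bar1},\dots,e_{\bar d}\rangle$ meets $\Lambda_{s_dw}$ in dimension $j$. So for $g\in D_d(X)$, some $\Lambda\in X$ has $\dim(\Lambda\cap gK)\ge j$. Then $gK\cap F^\perp\ne0$, which means that $f_\xi(g)=0$ for $\xi\in\ext^dF$.

(b) Here $D_1(X)$ is the set of isotropic lines in $v^\perp$. A closed $G$-stable relation between $k$-planes and isotropic lines is given by a union of sets $\Omega_y$, so Lemma \ref{contain} applies to it. Every line contained in a member of $\Sigma_w$ lies in $e_1^\perp$. Hence every line contained in a member of $X$ lies in $v^\perp$. If $w_1=\word{+}$, the same argument applies to the isotropic lines in $\Lambda^\perp$. For $n\ne2k+1$ these lines span $\Lambda^\perp$, so $v\in\Lambda$.
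\end{proof}

We now settle the tail.

\begin{proposition}\label{vector}
Let $w_1>w_2$. Then $\alpha_1$ fails to be rigid if and only if condition \textup{(2)} of Theorem \ref{main} holds for $d=1$.
\end{proposition}
\begin{proof}
\emph{Necessity.} Suppose $v=\xi_1(X)$ is not isotropic. If $w_1=\word{+}$, then $n=2k+1$ by Lemma \ref{linear}(b). So $w$ has no zeros, and (2) holds.

Otherwise $w_1w_2=\word{0-}$. By Lemma \ref{linear}(b), the reflection in $v$ fixes $X$. For even $n$ a reflection acts on Schubert classes by changing the sign of $w_m$, so in that case $w_m=\word{0}$.

Suppose that $w_dw_{d+1}=\word{+-}$ has a zero to its right; then $d\le m-2$. The class of $X$ in $OG(k,v^\perp)$ is a sum of Schubert classes. There is only one term, since its push-forward is a Schubert class. So we may replace $X$ by a Schubert variety of $OG(k,v^\perp)$. Then $\xi_d(X)$ is a highest weight vector for $SO(v^\perp)$ in
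$$\ext^dV=\ext^dv^\perp\ \oplus\ v\wedge\ext^{d-1}v^\perp .$$
The two summands are irreducible and not isomorphic. Hence $\xi_d(X)$ spans $\ext^dF$ or $v\wedge\ext^{d-1}F$, with $F\subset v^\perp$ isotropic of dimension $d$ or $d-1$.

In the first case, $F$ satisfies the rank condition of $d=b_j$, by Proposition \ref{rank}. Since all members of $X$ lie in $v^\perp$, so does every $d$-plane in $F+\CC v$. This contradicts Lemma \ref{linear}(a). In the second case, let $J$ be the tail of $\alpha_d$. The vector $p_J(g\xi_d(X))$ is not isotropic when $gF=E_{d-1}$, and hence for general $g$. By Proposition \ref{levi}(a), it is a Chow form for the word $w_d\cdots w_m$. That word begins with \word{+} and contains a zero, which contradicts Lemma \ref{linear}(b).

\smallskip
\emph{Sufficiency.} Assume (2). By Lemma \ref{linear}(a), it is enough to find a representative whose members lie in one nondegenerate hyperplane. Let $h$ be the first position with $w_hw_{h+1}=\word{+-}$, and let $h=m+1$ if there is none. If $h\le m$, then $w_h\cdots w_m$ has no zeros and $n$ is odd.

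Suppose first that $h=1$, so that $n=2k+1$. Let $\hat V=V\perp\CC e$ with $q(e,e)=-1$. Intersection with $V$ identifies $OG(k+1,\hat V)$ with $OG(k,V)$. All members of $\Sigma_w$ contain $e_1$. An element of $SO(\hat V)$ taking $e_1$ to $e_{m+1}+e$ therefore moves $\Sigma_w$ to a representative whose members lie in $e_{m+1}^\perp$.

Now let $h>1$, so that $w_1=\word{0}$. We first deform the Schubert variety of the word $\tilde w=w_1\cdots w_{h-1}\word{+}\cdots\word{+}$ of length $m$. Put
$$U=\langle e_i,e_{\bar\imath}\mid h\le i\le m\rangle,\qquad I=\{c\mid e_c\in\Lambda_{\tilde w}\}.$$
Let $\nu$ be the operator that kills $U$ and $e_n$ and sends every other basis vector to the next basis vector outside $U$. It is nilpotent and self-adjoint. Put $q_t(x,x')=q(x,x'+t\nu x')$. For $t\ne0$ the form $q_t$ is nondegenerate on $E_{n-1}$, since its matrix there, apart from the orthogonal summand $U$, is anti-triangular with $t$ on the anti-diagonal.

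No two elements of $I$, equal or not, have sum $n+1$. None have sum $n$ either, because $\tilde w$ has no factor \word{+-} and ends in \word{0} if $n$ is even. Moreover, $q(e_i,\nu e_j)=0$ unless $i+j=n$, or $U\ne0$ and $\{i,j\}=\{h-1,m+1\}$. When $U\neq0$, the elements of $I$ exceeding $m$ are at least $n+2-h$. It follows that
\begin{equation}\label{auto}
q_t(E_c,E_{c'})=0\quad\text{for }c,c'\in I\text{ with }c+c'\le n+1.
\end{equation}

Let $\mathcal S\subset G(k,V)$ be the ordinary Schubert variety defined by the inequalities in \eqref{bruhat} for $\tilde w$, and let
$$\mathcal X=\{(\Lambda,t)\in\mathcal S\times\mathbb A^1\mid q_t|_\Lambda=0\}.$$
On the open cell of $\mathcal S$, a point $\Lambda$ has the basis $x_c=e_c+\sum_{l<c,\,l\notin I}x_{c,l}e_l$, $c\in I$. By \eqref{auto}, the only equations of $\mathcal X$ there are $q_t(x_c,x_{c'})=0$ for $c\le c'$ with $c+c'>n+1$. At $t=0$ their linear parts $x_{c,\overline{c'}}+x_{c',\bar c}$ are independent. So $\mathcal X\to\mathbb A^1$ is smooth at $(\Lambda_{\tilde w},0)$. The component of $\mathcal X$ through this point is thus flat over $\mathbb A^1$, and by \eqref{bruhat} its fiber over $0$ is $\Sigma_{\tilde w}$ with multiplicity one.

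The operator $g_t=(1+t\nu)^{1/2}$ is polynomial in $t$ and is an isometry from $q_t$ to $q$. Applying it to the fibers of this component gives a family of effective cycles $X_t$ on $OG(k,n)$ with $X_0=\Sigma_{\tilde w}$. Since $n\notin I$, the members of $X_1$ lie in the nondegenerate hyperplane $H=g_1E_{n-1}$. If $h=m+1$, we are done.

If $h\le m$, the group $SO(U)$ preserves $H$, and the stabilizer in it of $F_0=\langle e_h,\dots,e_m\rangle$ preserves each $X_t$. So for $F=gF_0$ with $g\in SO(U)$ we may put $X_t(F)=gX_t$. By the case $h=1$, the word $w_h\cdots w_m$ for $U\oplus\CC e_{m+1}$ has a representative $Y$ consisting of maximal isotropic subspaces of $U$. We may take them in the family of $F_0$. Form the cycle on $Y\times OG(k,n)$ with fiber $X_t(F)$ over $F$, and push it forward to $OG(k,n)$. The resulting class is independent of $t$. For $t=0$ we get the variety $\overline{\pi^{-1}(Y)}$ from the proof of Proposition \ref{levi}(b), with $J=\{\alpha_h,\dots,\alpha_m\}$, which represents $w$. For $t=1$ we therefore get a representative of $w$ whose members lie in $H$.
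\end{proof}

The other windows have rank at most four.

\begin{proposition}\label{small}
\begin{enumerate}[label=\textup{(\alph*)}]
\item In type $A_3$, suppose the middle node $\alpha$ is a descent of $u$. It is rigid if and only if $u\ne s_\alpha$.
\item Let $n=8$. If $w_4=\word{+}$ and $w_3\ge0$, then $\alpha_4$ is rigid if and only if $w$ is none of \word{--++}, \word{--0+}, \word{-00+}. If $w_3w_4=\word{+0}$ and $w_2\ge0$, then $\alpha_3$ and $\alpha_4$ are rigid.
\item Let $n=7$ and $w_3=\word{+}$. Then $\alpha_3$ is rigid if and only if $w$ is neither \word{--+} nor \word{-0+}.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Lemma \ref{prefix} throughout, and write $Q^r$ for a smooth quadric of dimension $r$.

(a) If $u=s_\alpha$, every nonzero vector is a Chow form. Otherwise $u$ has a prefix $s_\alpha s_\beta$. This is the class of a line in $\PP^3$, all of whose representatives are Schubert varieties.

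(b) The element $s_4s_2s_1$ has word \word{000+}. It is the class of a $\PP^3$ in $Q^6$, and its representatives are Schubert varieties. By Proposition \ref{vector}, $\alpha_1$ is rigid for $s_1s_4s_2$, with word \word{0-0+}, and is not rigid for $s_1s_2$, with word \word{0--0}. Triality permutes $\alpha_1,\alpha_3,\alpha_4$ arbitrarily. Hence, for distinct $i,j\in\{1,3,4\}$, the root $\alpha_i$ is rigid for $s_is_2s_j$ and $s_is_js_2$, but not for $s_is_2$ or $s_i$. The three exceptional words correspond to $s_4$, $s_4$ and $s_4s_2$. All other words in the statement occur in the following table.
$$\begin{array}{l|l|l}
\text{condition}&\text{roots in }N(u)\text{ besides }\alpha_4&\text{prefix}\\\hline
w_4=\word{+},\ w_1\geq0,\ w_2\ge0&\eps_2+\eps_4,\ \eps_1+\eps_4&s_4s_2s_1\\
w_4=\word{+},\ w_1\ge0,\ w_2=\word{-}&\eps_1-\eps_2,\ \eps_1+\eps_4&s_4s_1s_2\\
w_4=\word{+},\ w_2+w_3>0&\eps_2+\eps_4,\ \eps_2+\eps_3&s_4s_2s_3\\
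w_3w_4=\word{+0},\ w_2\ge0&\eps_3-\eps_4,\ \eps_2+\eps_3&s_4s_3s_2
\end{array}$$

(c) Identify $OG(3,7)=OG(4,8)=Q^6$. For the words \word{-00+}, \word{-0+} and \word{0-+}, the word $s_mw$ has no \word{+}. So in these three cases $D_m(X)\subset Q^6$ is the set of maximal isotropic subspaces containing a member of $X$.

By (b), the word \word{-00+} has a representative $X$ with $D_4(X)$ smooth; replace it by a general translate. The Schubert variety $\{\Lambda\mid\Lambda\cap F_4\ne0\}$ of this word meets $OG(2,7)$ in a Schubert variety with word \word{-0+}. By Kleiman's theorem, $X\cap OG(2,7)$ represents \word{-0+}. Its divisor lies in $D_4(X)$, so it is the same smooth hyperplane section. Thus $\alpha_3$ is not rigid for \word{-0+}, nor for its prefix \word{--+}.

Every other word has one of \word{00+}, \word{-++}, \word{0-+} as a prefix. The first is the class of a plane in $Q^5$. For the second, the Schubert varieties $\{\Lambda\mid\dim(\Lambda\cap F_3)\ge2\}$ are exactly the $\PP^3$'s of one ruling of $Q^6$. In both cases all representatives are Schubert varieties.

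Finally, let $w=\word{0-+}$, $v=\xi_1(X)$ and $\xi=\xi_3(X)$. By the description of $D_3(X)$, the hyperplane $\xi^\perp$ is the sum, over $\Lambda\in X$, of the spaces of spinors annihilated by $\Lambda$. Clifford multiplication by $v$ preserves each of these spaces, since $\Lambda\subset v^\perp$ by Lemma \ref{linear}(b). It is skew for the quadratic form on spinors, so $v\cdot\xi=c\xi$ for a scalar $c$. If $c\ne0$, skewness shows that $\xi$ is isotropic. If $c=0$, then $v$ is isotropic, so its kernel equals its image, and skewness again shows that $\xi$ is isotropic. Thus $\xi$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{dictionary} and Corollary \ref{reduce}.

Suppose $n-2d\ge3$. For the tail $J$, the element $u_J$ has word $w_d\cdots w_m$. By Proposition \ref{vector}, rigidity fails there exactly in case (2). The window $J=\{\alpha_{d-1},\alpha_d,\alpha_{d+1}\}$ is present when $2\le d\le m-2$. For it, $u_J=s_d$ means $w_{d-1}\le w_{d+1}<w_d\le w_{d+2}$. By Proposition \ref{small}(a), rigidity fails there exactly in case (1). For even $n$ and $d=m-2\geq2$ there is one more window, which gives the same inequalities with $w_m$ replaced by $-w_m$. As $w_m\ge0$, these imply (1).

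If $d=m$, Proposition \ref{small}(b) and (c) give the cases (3a) and (3b).

It remains to treat even $n$ and $d=m-1$, where $w_{m-1}w_m=\word{+0}$. Here $d$ is rigid if and only if $\alpha_{m-1}$ and $\alpha_m$ are rigid and linked. The path $J$ joining them has word $w_{m-2}\word{+0}$. If $w_{m-2}=\word{-}$, then $u_J=s_{m-1}s_m$ is the class of the intersection of two Schubert divisors. General translates of the two divisors give a representative whose Chow forms are not incident, so $d$ is not rigid. If $w_{m-2}\ge0$, then $u_J$ has the prefix \word{0+0}. This is the class of a line in $Q^4$, whose representatives are Schubert varieties, so the two roots are linked. They are rigid by Proposition \ref{small}(b). This gives (3c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
A rigid class has rigid essential sub-indices. So assume that they are all rigid; then all Chow forms are pure. Apply Proposition \ref{rank} with $C=S_u$ and $\Delta$ the set of all descents. It shows that $X$ is a Schubert variety if and only if the subspaces given by Lemma \ref{dictionary} form a flag. So the class is rigid if and only if any two descents with no other descent on the path $J$ between them are linked. The pair $\alpha_{m-1},\alpha_m$ for even $n$ is linked by Lemma \ref{dictionary}. For the other pairs we work in $L_J$, by Corollary \ref{reduce}.

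Suppose $J$ has type $A$. Its letters are $w_d>w_{d+1}\le\dots\le w_{d'}>w_{d'+1}$, where $w_m$ is replaced by $-w_m$ if $\alpha_m\in J$. A representative parametrizes flags $U\subset U'$ in $\CC^{d'-d+2}$, where $\dim U$ counts the letters \word{+} and $\dim U'/U$ counts the zeros. The two Chow forms are a line $l$ and a hyperplane $H$. By Proposition \ref{rank}, all these flags satisfy $l\subset U'$ and $U\subset H$. Moreover $l\subset U$ if $w_d=\word{+}$, and $U'\subset H$ if $w_{d'+1}=\word{-}$. So $l\subset H$ unless $w_d=w_{d'+1}=\word{0}$, which is exactly the excluded factor. In that case the Schubert variety is the generically transverse intersection of $\{l\subset U'\}$ and $\{U\subset H\}$, with $l\subset H$. General $l$ and $H$ then give a representative with these Chow forms, so the descents are not linked.

Suppose finally that $J=\{\alpha_d,\dots,\alpha_m\}$ has type $B$. Then $w_d=\word{+}$, since otherwise case (2) of Theorem \ref{main} would hold. Pure Chow forms give an isotropic vector $v$ lying in every $\Lambda$, and a unique maximal isotropic subspace $F$ satisfying the rank condition of $a_s$. The maximal isotropic subspace $\CC v+(F\cap v^\perp)$ contains each $\Lambda\cap F$, so it equals $F$. Hence $v\in F$, and the descents are linked.
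\end{proof}

\end{document}
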